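\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\kest}{\hat{k}}

\title{Sharp Error Bounds for Differentially Private $k$-Core Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhulipala, Li and Liu showed that the core numbers of an $n$-vertex graph can be released under $\eps$-edge differential privacy with additive error $120\log(n)/\eps$. Later work proved this optimal up to a constant factor. We sharpen their theorem in the central model. At constant failure probability, we obtain error $(\frac32+o(1))\ln(n)/\eps$ on all graphs and multigraphs, and we prove that $\frac32$ is the optimal constant for multigraphs. For simple graphs of degeneracy $n^{o(1)}$, a second algorithm obtains $(1+o(1))\ln(n/\beta)/\eps$ at failure probability $\beta$, and this constant is optimal too.

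We also determine the optimal order of the error under the two standard relaxations of pure privacy. Under $(\eps,\delta)$-privacy it is $\Theta(\min\{n,\ \eps^{-1}\ln(n/\beta),\ \eps^{-1}\ln(1+\eps/\delta)\})$, so the error need not grow with $n$ at all. Under $\rho$-concentrated privacy it is $\Theta(\min\{n,\sqrt{\ln(n/\beta)/\rho}\})$. All of the algorithms run in expected linear time and have no multiplicative error. They rest on one fact: exact peeling becomes private if each degree is perturbed once and the output is rounded.
\end{abstract}

\section{Introduction}

The core number of a vertex measures how deep it lies in the well-connected part of a graph. Core numbers are computed by peeling, that is, by repeatedly deleting vertices of low degree~\cite{MB83}. They are hard to release privately because deletions cascade, and one edge can change the core number of every vertex.

Dhulipala et al.~\cite{DLRSSY22} gave the first edge-private algorithm for the problem, with a multiplicative loss of $2+\eta$. Dhulipala, Li and Liu~\cite{DLL23} removed this loss. Their main theorem gives additive error $120\log(n)/\eps$ with probability $1-O(1/n^2)$, in both the central and the local model. They run the sparse vector technique at every vertex, with a noisy threshold and with fresh noise in every comparison. A lower bound of $\Omega(\log(n)/\eps)$ followed~\cite{HSZ24,DHLLSZ25}.

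These results leave three questions. The first is the leading constant. It matters here, because $120\ln n$ exceeds $1600$ on a graph with a million vertices. The second is whether the factor $\log n$ is still needed under approximate or concentrated privacy. The third is the running time, since the near-linear-time implementations in~\cite{DLL23,DHLLSZ25} bring back a multiplicative loss of $1+\eta$.

We address all three by showing that a trusted curator does not need the fresh noise. It suffices to add one noise value to each degree, peel exactly, and round the result to a grid. The rounding hides the order of deletions within a cascade. The error is then the range of the noise plus the grid width, and the noise can be chosen to suit the notion of privacy.

\subsection{Our Contributions}

The input $G$ has a public vertex set $V$ of size $n\ge2$ and has $m$ edges. A \emph{graph} is simple. A \emph{multigraph} may have parallel edges, which are counted with multiplicity, but no loops. We write $d_S(v)$ for the number of edges between $v$ and a set $S\subseteq V$.

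\begin{definition}
The \emph{core number} of $v$ is $k(v)=\max_{S\ni v}\min_{u\in S}d_S(u)$. The \emph{$j$-core} is the set $\{v:k(v)\ge j\}$. The \emph{degeneracy} of $G$ is $\max_v k(v)$.
\end{definition}

\begin{definition}
An algorithm with output $\kest$ is \emph{$(\alpha,\beta)$-accurate} on a class of inputs if, on each of them, $\max_v|\kest(v)-k(v)|\le\alpha$ with probability at least $1-\beta$.
\end{definition}

In the terminology of~\cite{DLL23}, such an output is a $(1,\alpha)$-approximation. Every algorithm below runs in expected time $O(n+m)$, where drawing a noise value counts as one step. We begin with pure privacy on arbitrary inputs.

\begin{theorem}\label{thm:main}
Let $\eps>0$, $\beta\in(0,1)$ and $L=\ln(2n/\beta)$. There is an $\eps$-edge differentially private algorithm that is $(\alpha,\beta)$-accurate on all graphs and multigraphs, with
\[
\alpha=\frac1\eps\Big(\frac32L+2\sqrt L+1\Big).
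\]
Conversely, if $n\ge5$ and $\beta\le1/5$, every $\eps$-edge differentially private algorithm that is $(\alpha,\beta)$-accurate on multigraphs has $\alpha\ge\eps^{-1}\ln\big(n^{3/2}/(40\beta)\big)-1$.
\end{theorem}

Thus for $\eps\le1$ and $n^{-o(1)}\le\beta\le1/5$, the optimal error on multigraphs is $(\frac32+o(1))\ln(n)/\eps$. The hard multigraphs have core numbers $O(\alpha)$. On simple graphs with small core numbers, one can do strictly better.

\begin{theorem}\label{thm:sharp}
Let $\eps\in(0,1]$ and $\eta,\beta\in(0,1)$. There is an $\eps$-edge differentially private algorithm such that on every graph, with probability at least $1-\beta$, all vertices $v$ satisfy
\[
|\kest(v)-k(v)|\le\frac1\eps\left((1+\eta)\ln\frac n\beta+O\Big(\frac1{\eta^2}+\frac{\ln(k(v)+1)}{\eta}\Big)\right).
\]
Conversely, if $\beta\le1/5$, every $\eps$-edge differentially private algorithm that is $(\alpha,\beta)$-accurate on graphs of degeneracy at most $2\alpha+1$ has $\alpha\ge\min\{n/4,\ \eps^{-1}\ln(n/(10\beta))\}-1$.
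\end{theorem}

Let $3\eps^{-1}\ln(n/\beta)\le D\le n^{o(1)}$, and let $\eta$ tend to zero slowly. It follows that the optimal error on graphs of degeneracy at most $D$ is $(1+o(1))\ln(n/\beta)/\eps$. This equals the error of the Laplace mechanism on a histogram with $n$ bins. At $\beta=1/n^2$, the setting of~\cite{DLL23}, the two theorems replace the constant $120$ by $4.5+o(1)$ in general and by the optimal $3+o(1)$ on these graphs.

Under relaxed privacy the order of the error improves.

\begin{theorem}\label{thm:approx}
Let $\eps\in(0,1]$ and $\delta,\beta\in(0,1/5]$. The optimal $\alpha$ for $(\eps,\delta)$-edge differentially private algorithms that are $(\alpha,\beta)$-accurate on graphs is
\[
\Theta\left(\min\Big\{n,\ \frac1\eps\ln\frac n\beta,\ \frac1\eps\ln\Big(1+\frac\eps\delta\Big)\Big\}\right).
\]
The last of the three bounds is achieved with probability $1$.
\end{theorem}

\begin{theorem}\label{thm:zcdp}
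Let $\rho\in(0,1/2]$ and $\beta\in(0,1/5]$. The optimal $\alpha$ for $\rho$-zero-concentrated edge differentially private algorithms that are $(\alpha,\beta)$-accurate on graphs is $\Theta(\min\{n,\sqrt{\ln(n/\beta)/\rho}\})$.
\end{theorem}

For comparison, the algorithm of~\cite{DLL23} gives error $O(\log(n)/\sqrt\rho)$ under concentrated privacy.

Two questions remain open. For simple graphs of degeneracy $n^{\Omega(1)}$, we only place the leading constant between $1$ and $\frac32$. Also, our algorithms need a trusted curator. The lower bounds carry over to the local model, but we do not improve the upper bound there.

\subsection{Related Work}

The closest work is~\cite{DLL23}, from which we take the idea of giving each vertex one persistent noisy threshold during peeling. Henzinger, Sricharan and Zhu~\cite{HSZ24} gave local algorithms based on continual counting and proved the first logarithmic lower bound. The joint paper~\cite{DHLLSZ25} establishes the order $\Theta(\log(n)/\eps)$ for pure privacy and is, to our knowledge, the state of the art. Mundra et al.~\cite{MPSL25} give practical local algorithms with multiplicative loss $2+\eta$.

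Removing the query noise from the sparse vector technique destroys privacy in general~\cite{LSL17}. Moreover, Cohen et al.~\cite{CLNSS24} show that announcing online when a counter crosses a threshold requires error $\Omega(\log T)$ over $T$ steps, even for $\delta$ of order $1/\log T$. Our algorithms avoid both obstacles because they never announce the step at which a vertex is deleted. Aden-Ali et al.~\cite{ASSSU26} also use random per-vertex cutoffs to absorb a cascade, for the different task of bounding degrees under node privacy.

The truncated noise we use is a discrete form of that in~\cite{GDGK20}, and the discrete Gaussian is from~\cite{CKS20}. The second stage in Section~\ref{sec:sharp} is a noisy variant of the rule that recovers a core number from those of the neighbors~\cite{MDM13}. Our lower bounds refine the packing method of Hardt and Talwar~\cite{HT10}, which~\cite{HSZ24} applied to this problem.

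\section{Differential Privacy Background}

Two inputs on $V$ are \emph{edge-neighboring} if one is obtained from the other by adding one edge. For a fixed algorithm, $\Pr_G$ denotes probability on input $G$.

\begin{definition}[\cite{DMNS06,BS16}]
An algorithm is \emph{$(\eps,\delta)$-edge differentially private} if $\Pr_G[Y]\le e^\eps\Pr_{G'}[Y]+\delta$ for all edge-neighboring $G,G'$ and all sets $Y$ of outputs. We omit $\delta$ when it is zero. The algorithm is \emph{$\rho$-zero-concentrated edge differentially private} ($\rho$-zCDP) if its output laws $P,Q$ on edge-neighboring inputs satisfy
\[
D_s(P\|Q):=\frac1{s-1}\ln\E_Q[(P/Q)^s]\le\rho s\qquad\text{for all }s>1.
\]
\end{definition}

Both notions are preserved by post-processing. The lower bounds use group privacy.

\begin{lemma}[\cite{DR14,BS16}]\label{lem:group}
Let $H$ and $G$ differ in at most $h$ edges. An $(\eps,\delta)$-edge differentially private algorithm satisfies
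\[
\Pr\nolimits_H[Y]\le e^{\eps h}\Pr\nolimits_G[Y]+\delta\,\frac{e^{\eps h}-1}{e^\eps-1}.
\]
For a $\rho$-zCDP algorithm, the KL divergence between the output laws on $H$ and $G$ is at most $\rho h^2$.
\end{lemma}

All our noise is integer-valued, and $[s,t)$ denotes an interval of integers. We write $x_+=\max\{x,0\}$. A distribution $p$ on $\Z$ is \emph{unimodal} if it is non-decreasing up to $0$ and non-increasing from $0$ on. The distribution $\Geo(\mu,\lambda)$ has mass proportional to $e^{\mu x}$ for $x\le0$ and to $e^{-\lambda x}$ for $x\ge0$. For real $s\ge0$, a sample $z$ from it satisfies
\begin{equation}\label{eq:tails}
\Pr[z<-s]\le e^{-\mu s},\qquad \Pr[z>s]\le e^{-\lambda s}.
\end{equation}

\section{Peeling with One Noise Value per Vertex}\label{sec:oneshot}

Algorithm~\ref{alg:oneshot} underlies all of our upper bounds. Throughout this section, $G$ may be a multigraph.

\begin{algorithm}[h]
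\caption{One-Shot Noisy Peeling}\label{alg:oneshot}
\textbf{Input:} Multigraph $G$, unimodal distribution $p$, integer grid width $g\ge1$.\\
\textbf{Output:} A level $\sigma_v\in g\Z$ for each $v\in V$.
\begin{algorithmic}[1]
\STATE Draw $z_v\sim p$ independently for each $v\in V$
\STATE $U\leftarrow V$, $\ell\leftarrow g\lfloor\min_v z_v/g\rfloor$
\WHILE{$U\ne\emptyset$}
\WHILE{some $v\in U$ has $d_U(v)+z_v<\ell+g$}
\STATE $U\leftarrow U\setminus\{v\}$, $\sigma_v\leftarrow\ell$
\ENDWHILE
\STATE $\ell\leftarrow\ell+g$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Call a set $S$ \emph{$\ell$-feasible} if $d_S(u)+z_u\ge\ell$ for all $u\in S$. Define the perturbed core number $k_z(v)=\max_{S\ni v}\min_{u\in S}(d_S(u)+z_u)$. A union of $\ell$-feasible sets is $\ell$-feasible, so $C_\ell=\{v:k_z(v)\ge\ell\}$ is the largest one.

\begin{lemma}\label{lem:basic}
Algorithm~\ref{alg:oneshot} outputs $\sigma_v=g\lfloor k_z(v)/g\rfloor$. In particular,
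\[
\min_u z_u-(g-1)\le\sigma_v-k(v)\le\max_u z_u\qquad\text{for all }v.
\]
It can be implemented in time $O(n+m+(\max_u z_u-\min_u z_u)/g)$.
\end{lemma}
\begin{proof}
Initially $U=V=C_\ell$. If an inner loop starts with $U=C_\ell$, it never deletes a vertex of $C_{\ell+g}$, and it stops at an $(\ell+g)$-feasible set. So it ends with $U=C_{\ell+g}$. This proves the formula. The inequalities follow because $k_z(v)-k(v)$ lies between $\min_u z_u$ and $\max_u z_u$.

For the running time, keep the vertices in buckets indexed by $\lfloor\max\{\ell,d_U(v)+z_v\}/g\rfloor$, as in~\cite{MB83}. Each edge causes one constant-time update, and the buckets are scanned once in increasing order.
\end{proof}

In every application below, $|z_v|/g$ has an exponential tail with an absolute rate. The last term of the running time then has expectation $O(\log n)$.

\subsection{The Noise Vectors Behind an Output}

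Fix $\sigma\colon V\to g\Z$. For $\ell\in g\Z$, let $T_\ell=\{v:\sigma_v\ge\ell\}$, and call $B_\ell=\{v:\sigma_v=\ell\}$ a \emph{shell}. Put
\[
\theta_v=\sigma_v-d_{T_{\sigma_v}}(v).
\]
A nonempty set $S\subseteq B_\ell$ is \emph{stuck} if
\begin{equation}\label{eq:stuck}
d_{S\cup T_{\ell+g}}(u)+z_u\ge\ell+g
\end{equation}
for every $u\in S$. Let $\mathcal E_G(\sigma)$ be the set of all $z\in\Z^V$ that lead to output $\sigma$ on input $G$.

\begin{lemma}\label{lem:char}
We have $z\in\mathcal E_G(\sigma)$ if and only if \textup{(a)} $z_v\ge\theta_v$ for all $v$, and \textup{(b)} no set is stuck.
\end{lemma}
\begin{proof}
The output is $\sigma$ exactly when $T_\ell=C_\ell$ for all $\ell\in g\Z$. Suppose this holds. Then $T_\ell$ is $\ell$-feasible, which gives (a). A stuck set $S\subseteq B_\ell$ would make $S\cup T_{\ell+g}$ an $(\ell+g)$-feasible set larger than $C_{\ell+g}$, so (b) holds.

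Conversely, (a) makes each $T_\ell$ an $\ell$-feasible set, so $T_\ell\subseteq C_\ell$. Suppose the inclusion is strict, and let $B_{\ell'}$ be the lowest shell that meets $C_\ell$. Then $\ell'+g\le\ell$, and $S=C_\ell\cap B_{\ell'}$ satisfies $C_\ell\subseteq S\cup T_{\ell'+g}$. Hence $S$ is stuck, contrary to (b).
\end{proof}

We will see that each noise coordinate ranges over an interval of at least $g$ integers. This is the purpose of the rounding, and the next lemma is how we use it.

\begin{lemma}\label{lem:interval}
Let $p$ be unimodal and let $I$ be a finite interval of at least $g$ integers. Then
\[
p\big(I\cup(I-1)\big)\le(1+1/g)\max\{p(I),\,p(I-1)\}.
\]
If $\min I+g\le0$, the maximum can be replaced by $p(I)$.
\end{lemma}
\begin{proof}
The interval $I\cup(I-1)$ has at least $g+1$ points, and one of its endpoints has the least mass among them. Removing that endpoint leaves $I$ or $I-1$ and loses at most a $1/(g+1)$ fraction of the mass. If $\min I+g\le0$, then $p(\min I-1)$ is at most the mass of each of the first $g$ points of $I$.
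\end{proof}

\subsection{The Effect of One Edge}

Let $G'$ be $G$ with an added edge $ab$. Fix $\sigma$ and name the endpoints so that $\sigma_a\le\sigma_b$. Let $P$ and $P'$ be the probabilities of output $\sigma$ on $G$ and $G'$. With $\theta$ computed in $G$, define
\[
J=\begin{cases}\{a\}&\text{if }\sigma_a<\sigma_b,\\ \{a,b\}&\text{if }\sigma_a=\sigma_b,\end{cases}
\qquad J_0=\{v\in J:\theta_v+g>0\}.
\]
Finally, put $p^\uparrow(x)=\max\{p(x),p(x-1)\}$ and $p^\downarrow(x)=\max\{p(x),p(x+1)\}$.

\begin{theorem}\label{thm:edge}
For every unimodal $p$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] $\displaystyle P'\le(1+1/g)^{|J|}\sum_{z\in\mathcal E_G(\sigma)}\ \prod_{v\in J_0}p^\uparrow(z_v)\prod_{v\notin J_0}p(z_v)$.
\item[\textup{(ii)}] $\displaystyle P\le\sum_{z\in\mathcal E_{G'}(\sigma)}\ \prod_{v\in J}p^\downarrow(z_v)\prod_{v\notin J}p(z_v)$.
\item[\textup{(iii)}] If $p(x+1)\le e^\mu p(x)$ for all $x$, where $\mu>0$, then $P\le e^\mu P'$.
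\end{enumerate}
\end{theorem}

Part (iii) pays for only one endpoint, even when $|J|=2$. This asymmetry is the source of the constant $\frac32$.

\begin{proof}
\emph{Case 1: $\sigma_a<\sigma_b$.} In the conditions of Lemma~\ref{lem:char}, the new edge raises every degree of $a$ by one. It changes no degree of $b$, since these are all taken inside $T_{\sigma_b}$. So $\mathcal E_{G'}(\sigma)$ is $\mathcal E_G(\sigma)$ with coordinate $a$ shifted down by one. This gives (ii) and (iii).

For (i), fix all coordinates except $z_a$. In $G$, the constraints on $z_a$ are $z_a\ge\theta_a$ and bounds of the form $z_a<\sigma_a+g-d_{S\cup T_{\sigma_a+g}}(a)$. Each such bound is at least $\theta_a+g$, and $S=\{a\}$ supplies one. So the admissible values, if there are any, form a finite interval $I$ that starts at $\theta_a$ and has at least $g$ elements. In $G'$ they form $I-1$. Now apply Lemma~\ref{lem:interval}, noting that $\max\{p(I),p(I-1)\}\le\sum_{x\in I}p^\uparrow(x)$.

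\emph{Case 2: $\sigma_a=\sigma_b=\ell$.} Fix all coordinates except $z_a$ and $z_b$. Let $F$ and $F'$ be the sets of admissible pairs $(z_a,z_b)$ in $G$ and $G'$. It suffices to prove each inequality for these two sets. If (a) fails at a third vertex, or some stuck set contains neither $a$ nor $b$, both sets are empty. Assume otherwise.

Let $\mathcal S$ be the family of sets $S\subseteq B_\ell$ in which every vertex other than $a$ and $b$ satisfies~\eqref{eq:stuck}. This family does not depend on $z_a$, $z_b$ or the new edge. It is closed under union and contains $\{a\}$ and $\{b\}$. So it has a largest member $S^*$, which contains both vertices.

The members that contain $a$ but not $b$ together impose a bound $z_a<\varphi_a$, which is the same in $G$ and $G'$. Likewise we get a bound $z_b<\varphi_b$. Some member containing both vertices is stuck if and only if $S^*$ is stuck. In $G$, this happens when $z_a\ge\psi_a$ and $z_b\ge\psi_b$, where $\psi_v=\ell+g-d_{S^*\cup T_{\ell+g}}(v)$. Monotonicity of degrees gives $\theta_v+g\le\psi_v\le\varphi_v$ for $v\in\{a,b\}$. The new edge lowers $\theta_v$ and $\psi_v$ by one. Therefore
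\begin{align*}
F&=\big([\theta_a,\varphi_a)\times[\theta_b,\varphi_b)\big)\setminus\big([\psi_a,\infty)\times[\psi_b,\infty)\big),\\
F'&=\big([\theta_a-1,\varphi_a)\times[\theta_b-1,\varphi_b)\big)\setminus\big([\psi_a-1,\infty)\times[\psi_b-1,\infty)\big).
\end{align*}
Since $F-(1,1)\subseteq F'$, part (ii) follows.

For (i), enlarge $F'$ by removing only the corner $[\psi_a,\infty)\times[\psi_b,\infty)$ from its rectangle. For each $z_b\in[\theta_b-1,\varphi_b)$, the values of $z_a$ in the enlarged set form $I\cup(I-1)$, where $I$ is $[\theta_a,\varphi_a)$ or $[\theta_a,\psi_a)$. Lemma~\ref{lem:interval} lets us drop the line $z_a=\theta_a-1$. The cost is a factor $1+1/g$ and, if $a\in J_0$, the replacement of $p(z_a)$ by $p^\uparrow(z_a)$. Next fix $z_a\in[\theta_a,\varphi_a)$ and drop the line $z_b=\theta_b-1$ in the same way. What remains is $F$.

For (iii), let $s_v=p([\theta_v,\psi_v))$ and $t_v=p([\theta_v,\varphi_v))$. The mass of $F$ is
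\[
\Phi(s_a,t_a,s_b,t_b)=s_at_b+t_as_b-s_as_b.
\]
The function $\Phi$ is non-decreasing in each argument on the region $0\le s_v\le t_v$. Put $c=e^{-\mu}$. The corresponding quantities for $F'$ satisfy $s_v'\ge cs_v$ and $t_v'\ge t_v$. Hence the mass of $F'$ is at least
\[
\Phi(cs_a,t_a,cs_b,t_b)=c(s_at_b+t_as_b)-c^2s_as_b\ge c\,\Phi(s_a,t_a,s_b,t_b).\qedhere
\]
\end{proof}

For $p=\Geo(\mu,\lambda)$ we have $p^\uparrow\le e^\lambda p$, so parts (i) and (iii) give
\begin{equation}\label{eq:geo}
e^{-\mu}P\le P'\le(1+1/g)^{|J|}\,e^{\lambda|J_0|}\,P.
\end{equation}

\section{Differentially Private $k$-Core Decomposition}

We now choose the noise for each notion of privacy. The results of this section hold for multigraphs as well. They give the upper bounds in Theorems~\ref{thm:main}, \ref{thm:approx} and~\ref{thm:zcdp}. The term $n$ in the last two comes from the algorithm that always outputs $0$.

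\subsection{Pure Privacy}

\begin{theorem}\label{thm:pure}
Let $L=\ln(2n/\beta)$, $g=\lceil(2\sqrt L+2)/\eps\rceil$ and $\lambda=\eps/2-1/g$. Algorithm~\ref{alg:oneshot} with $p=\Geo(\eps,\lambda)$ is $\eps$-edge differentially private. After a fixed shift of its output, it is $(\alpha,\beta)$-accurate with $\alpha=(\frac32L+2\sqrt L+1)/\eps$.
\end{theorem}
\begin{proof}
Privacy follows from~\eqref{eq:geo}, since $(1+1/g)^2e^{2\lambda}\le e^\eps$.

By~\eqref{eq:tails}, all noise values lie between $-L/\eps$ and $L/\lambda$, except with probability $2ne^{-L}=\beta$. Lemma~\ref{lem:basic} then places every $\sigma_v-k(v)$ between $-L/\eps-(g-1)$ and $L/\lambda$. The choice of $g$ gives $\lambda\ge\frac\eps2\cdot\frac{\sqrt L}{\sqrt L+1}$, so $L/\lambda\le(2L+2\sqrt L)/\eps$. The range therefore has length at most $(3L+4\sqrt L+2)/\eps$. Subtract its midpoint from every $\sigma_v$.
\end{proof}

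\subsection{Approximate Privacy}

\begin{theorem}
For $\eps,\delta\in(0,1]$, there is an $(\eps,\delta)$-edge differentially private algorithm whose error is always $O(\eps^{-1}\ln(1+\eps/\delta))$.
\end{theorem}
\begin{proof}
First let $\delta\le2\eps$. Put $\lambda=\eps/4$, $g=\lceil1/\lambda\rceil$ and $M=\lceil\lambda^{-1}\ln(1+3\eps/\delta)\rceil$. Run Algorithm~\ref{alg:oneshot} with $p(x)\propto e^{-\lambda|x|}$ on $\{-M,\dots,M\}$. The error is at most $M+g$, which has the required order. Also
\[
p(M)\le\Big(\sum_{j=0}^Me^{\lambda j}\Big)^{-1}\le\frac{2\lambda}{e^{\lambda M}-1}\le\frac\delta6.
\]
Each of $p^\uparrow$ and $p^\downarrow$ is at most $e^\lambda p$ plus a single point mass of weight $p(M)$. Enlarging $J$ and $J_0$ to $\{a,b\}$ only weakens Theorem~\ref{thm:edge}(i). The sets $\mathcal E_G(\sigma)$ are disjoint, so summing over $\sigma\in Y$ gives
\[
\Pr\nolimits_{G'}[Y]\le(1+\lambda)^2\big(e^{2\lambda}\Pr\nolimits_G[Y]+2e^\lambda p(M)+p(M)^2\big)\le e^\eps\Pr\nolimits_G[Y]+6p(M).
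\]
Part (ii) gives the same inequality with $G$ and $G'$ exchanged.

If $\delta>2\eps$, use this algorithm with parameters $(\delta/4,\delta/2)$. It changes the probability of any event by at most $e^{\delta/4}-1+\delta/2\le\delta$. Its error is $O(1/\delta)$, which is $O(\eps^{-1}\ln(1+\eps/\delta))$ in this range.
\end{proof}

\subsection{Concentrated Privacy}

\begin{theorem}\label{thm:gauss}
Let $\tau\ge2$. Algorithm~\ref{alg:oneshot} with $p(x)\propto e^{-x^2/(2\tau^2)}$ and $g=\lceil\tau\rceil$ is $O(1/\tau^2)$-zCDP. It is $(\alpha,\beta)$-accurate with $\alpha=\tau\sqrt{2\ln(2n/\beta)}+g$.
\end{theorem}

Taking $\tau$ to be a large constant times $1/\sqrt\rho$ gives the upper bound in Theorem~\ref{thm:zcdp}. The proof is a moment computation based on Theorem~\ref{thm:edge}, and it appears in Appendix~\ref{app:gauss}.

\section{The Optimal Constant for Small Core Numbers}\label{sec:sharp}

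This section proves the upper bound in Theorem~\ref{thm:sharp}. We first describe the idea, writing $A\approx\ln(n/\beta)/\eps$ for the target error.

The first stage runs Algorithm~\ref{alg:oneshot} and spends almost no privacy on the lower tail of the noise. Its levels satisfy $\sigma_v\le k(v)+2A$. So $\sigma_v-A$ is a good estimate unless $\sigma_v$ is noticeably below $k(v)$. In a simple graph with small core numbers, few of the neighbors that support $v$ are underestimated in this way. An underestimated vertex can therefore recover by counting its neighbors in higher shells, and this is the second stage.

Each edge enters at most one of these counts, so the second stage can use noise of scale about $1/\eps$. However, the first stage may already have spent $\eps/2$ on the same edge. By Theorem~\ref{thm:edge}(i), this happens only at an endpoint with $\theta_v+g>0$. We widen the second noise at such vertices, by just enough to offset that loss.

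Set
\[
\gamma=\frac\eta{10},\quad\mu=\gamma\eps,\quad g=\Big\lceil\frac1\mu\Big\rceil,\quad\lambda=\frac{(1-4\gamma)\eps}2,\quad L=\ln\frac{4n}\beta,\quad A=\frac L{2\lambda}.
\]
For an integer $x\ge0$, let $q_x$ be the distribution on $\Z$ proportional to
\[
f_x(w)=\exp\big(-2\lambda(-w)_+-\lambda(2w-2g-x)_+\big).
\]
It is flat for $0\le w\le g+x/2$ and decays at rate $2\lambda$ on both sides.

\begin{algorithm}[h]
\caption{Two-Stage $k$-Core Decomposition}\label{alg:two}
\textbf{Input:} Graph $G$, parameters $\eps,\eta,\beta$.\\
\textbf{Output:} An estimate $\kest(v)$ for each $v\in V$.
\begin{algorithmic}[1]
\STATE Obtain $\sigma$ from Algorithm~\ref{alg:oneshot} with $p=\Geo(\mu,\lambda)$ and grid width $g$
\FOR{$v\in V$}
\STATE $x_v\leftarrow(\theta_v+g)_+$, where $\theta_v=\sigma_v-d_{T_{\sigma_v}}(v)$
\STATE Draw $w_v\sim q_{x_v}$
\STATE Let $c_v(\ell)$ be the number of neighbors $u$ of $v$ with $\sigma_u>\sigma_v$ and $\sigma_u\ge\ell+A$
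\STATE $y_v\leftarrow\max\{\ell\in g\Z:c_v(\ell)+w_v\ge\ell\}$
\STATE $\kest(v)\leftarrow\max\{y_v,\ \sigma_v-A\}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Since $w_v-g<y_v\le w_v+d_V(v)$, there are $O(d_V(v)+1)$ candidates for $y_v$. Bucketing the neighbors evaluates $c_v$ at all of them, so the second stage takes time $O(n+m)$.

\begin{theorem}
Algorithm~\ref{alg:two} is $\eps$-edge differentially private.
\end{theorem}
\begin{proof}
We show that the pair $(\sigma,y)$ is private. The output is a post-processing of this pair.

We start by comparing the distributions $q_x$. The sum $Z_x=\sum_wf_x(w)$ is increasing in $x$, is at least $g$, and satisfies $Z_{x+2}=Z_x+1$. Let $x'=x-\Delta\ge0$ with $\Delta\in\{0,1\}$. Then $Z_{x'}\le Z_x\le(1+1/g)Z_{x'}$. Comparing exponents in $f$ now gives, for every $w$,
\begin{align}
e^{-\lambda}q_x(w)&\le q_{x'}(w)\le(1+1/g)\,q_x(w),\label{eq:q1}\\
e^{-2\lambda}q_x(w)&\le q_{x'}(w-1)\le(1+1/g)\,e^{\lambda(2-\Delta)}q_x(w).\label{eq:q2}
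\end{align}

Fix $(\sigma,y)$, and let $G'$, $a$, $b$, $J$ and $J_0$ be as in Theorem~\ref{thm:edge}. Given $\sigma$, the second-stage outputs are independent. Vertex $v$ outputs $y_v$ exactly when $w_v$ lies in
\[
I_v=\big[\,y_v-c_v(y_v),\ y_v+g-c_v(y_v+g)\,\big).
\]
This interval has at least $g$ elements because $c_v$ is non-increasing. For $v\notin J$, neither $x_v$ nor $c_v$ depends on the new edge. For $v\in J$, the new edge lowers $\theta_v$ by one. It therefore lowers $x_v$ by one if $v\in J_0$ and leaves $x_v=0$ otherwise.

Suppose $\sigma_a=\sigma_b$. Then $c_a$ and $c_b$ do not change. By~\eqref{eq:geo} and~\eqref{eq:q1}, passing from $G$ to $G'$ multiplies the probability of $(\sigma,y)$ by a factor between $e^{-\mu-2\lambda}$ and $(1+1/g)^4e^{2\lambda}$.

Suppose $\sigma_a<\sigma_b$, and put $\Delta=|J_0|$. The new edge raises $c_a(\ell)$ by one exactly when $\ell\le\sigma_b-A$. So $I_a$ becomes $I_a$, $I_a-1$ or $I_a\cup(I_a-1)$. By~\eqref{eq:q1}, \eqref{eq:q2} and Lemma~\ref{lem:interval} applied to $q_{x_a-\Delta}$, the conditional probability of $y_a$ is multiplied by a factor between $e^{-2\lambda}$ and $(1+1/g)^2e^{\lambda(2-\Delta)}$. By~\eqref{eq:geo}, the probability of $\sigma$ is multiplied by a factor between $e^{-\mu}$ and $(1+1/g)e^{\lambda\Delta}$. The product lies between $e^{-\mu-2\lambda}$ and $(1+1/g)^3e^{2\lambda}$.

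Since $\mu+2\lambda\le\eps$ and $4/g+2\lambda\le\eps$, the factor lies between $e^{-\eps}$ and $e^\eps$ in both cases.
\end{proof}

\begin{theorem}
On every graph, Algorithm~\ref{alg:two} satisfies the error bound of Theorem~\ref{thm:sharp} with probability at least $1-\beta$.
\end{theorem}
\begin{proof}
Put
\[
A'=2g+\frac{L+2\ln(1/\gamma)}{2\lambda(1-\gamma)},\qquad r=\big\lceil\sqrt{L/\mu}\,\big\rceil,\qquad s_j=\frac{\ln j+2L/r}\mu\quad(j\ge1).
\]
For each vertex $u$ and each $1\le j\le k(u)$, fix a set $N_j(u)$ of $j$ distinct neighbors of $u$ in the $j$-core. This is the only step that needs $G$ to be simple. Consider four events.
\begin{enumerate}
\item[(E1)] $z_v\le2A$ for all $v$.
\item[(E2)] $w_v\ge-A$ for all $v$.
\item[(E3)] $w_v\le A'$ for all $v$.
\item[(E4)] Every set $N_j(u)$ contains fewer than $r$ vertices $v$ with $z_v<-s_j$.
\end{enumerate}

Each event fails with probability at most $\beta/4$. For (E1) and (E2), the geometric tails give failure probability at most $e^{-L}$ per vertex.

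For (E3), Lemma~\ref{lem:char}(a) gives $x_v\le(z_v)_++g$. Hence $w_v\le2g+(z_v)_+/2+\xi_v$, where $\xi_v=(w_v-\lceil g+x_v/2\rceil)_+$. An exponential variable of rate $2\lambda$ stochastically dominates $(z_v)_+/2$. It also dominates $\xi_v$ conditioned on $z$. Therefore $\E\,e^{2\lambda(1-\gamma)(w_v-2g)}\le\gamma^{-2}$, and Markov's inequality gives $\Pr[w_v>A']\le e^{-L}$.

For (E4), a given set fails with probability at most $(je^{-\mu s_j})^r=e^{-2L}$, and there are at most $n^2$ sets.

Assume from now on that all four events hold. Fix $v$ and let $j=k(v)$.

\emph{Upper bound on $\kest(v)$.} By (E1) and Lemma~\ref{lem:basic}, $\sigma_u\le k(u)+2A$ for all $u$. In particular, $\sigma_v-A\le j+A$. Suppose $y_v>j+A$. Every neighbor $u$ counted by $c_v(y_v)$ then has $k(u)\ge\sigma_u-2A\ge y_v-A>j$. There are at most $j$ such neighbors, since otherwise $v$ would belong to the $(j+1)$-core. So $y_v\le j+w_v\le j+A'$. As $A\le A'$, we get $\kest(v)\le j+A'$ in all cases.

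\emph{Lower bound on $\kest(v)$.} If $j=0$, then $\kest(v)\ge y_v>w_v-g\ge-A-g$. Let $j\ge1$, and put
\[
S=\{u:k(u)\ge j,\ z_u\ge-s_j\},\qquad R=r+s_j+g.
\]
By (E4), every vertex of the $j$-core, including $v$, has at least $j-r$ neighbors in $S$. So $S$ is $(j-r-s_j)$-feasible, and $\sigma_u\ge j-R$ for all $u\in S$.

If $\sigma_v\ge j-R$, then $\kest(v)\ge j-R-A$. Otherwise, let $\ell$ be the largest multiple of $g$ that is at most $j-R-A$. All neighbors of $v$ in $S$ are counted by $c_v(\ell)$, so $c_v(\ell)+w_v\ge j-r-A\ge\ell$. Thus $y_v\ge\ell$. In both cases $\kest(v)\ge j-A-R-g$.

It remains to simplify. Since $(1-4\gamma)(1-\gamma)\ge1-\eta/2$ and $\eps g\le2/\gamma$, we have $\eps A'\le(1+\eta)L+O(1/\eta)$. Since $\eps\le1$,
\[
\eps(r+s_j)\le3\sqrt{L/\gamma}+1+\frac{\ln j}\gamma\le\gamma L+\frac9{4\gamma^2}+1+\frac{\ln j}\gamma.
\]
Finally, $\eps A+\gamma L=\big(\frac1{1-4\gamma}+\gamma\big)L\le(1+\eta)L$ and $L=\ln(n/\beta)+\ln4$. The stated bound follows.
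\end{proof}

\section{Lower Bounds}

Throughout this section, the algorithm is $(\alpha,\beta)$-accurate with $\beta\le1/5$, and $w=\lfloor2\alpha\rfloor+1$. Call a vertex \emph{high} if $\kest(v)>\alpha$. In an accurate output, vertices of core number $w$ are high and vertices of core number $0$ are not. Both proofs compare an intermediate input with one input on each side of it.

\subsection{Simple Graphs}

\begin{lemma}\label{lem:middle}
Suppose $\alpha\le n/4-1$ and the algorithm is accurate on graphs of degeneracy at most $w$. Then there are graphs $H,G_0,G_1$ and output events $Y_0,Y_1$ such that each $G_i$ differs from $H$ in at most $\alpha+1$ edges, and
\[
\Pr\nolimits_H[Y_0]+\Pr\nolimits_H[Y_1]\ge\frac45,\qquad\Pr\nolimits_{G_0}[Y_0]+\Pr\nolimits_{G_1}[Y_1]\le\frac{8\beta}n.
\]
\end{lemma}
\begin{proof}
Place a clique on $w+1\le n/2$ vertices, and let $W$ be the set of the other $N\ge n/2$ vertices. For $S\subseteq W$, let $G_S$ join each vertex of $S$ to the first $w$ clique vertices. The vertices of $S$ then have core number $w$, and the rest of $W$ has core number $0$. Let $X$ be the set of high vertices in $W$.

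Choose a uniformly random set $S\subseteq W$ of size $j=\lfloor N/2\rfloor$ and a uniformly random $v\in W\setminus S$. On $G_S$, the events $X=S\cup\{v\}$ for the $N-j$ choices of $v$ are disjoint failures. On $G_{S'}$ with $|S'|=j+1$, the events $X=S'\setminus\{v\}$ for $v\in S'$ are disjoint failures. Hence some pair $(S,v)$ satisfies
\[
\Pr\nolimits_{G_S}[X=S\cup\{v\}]+\Pr\nolimits_{G_{S\cup\{v\}}}[X=S]\le\frac\beta{N-j}+\frac\beta{j+1}\le\frac{8\beta}n.
\]
Take these two graphs and events as $G_0,G_1$ and $Y_0,Y_1$. Obtain $H$ from $G_0$ by adding $\lfloor w/2\rfloor$ of the $w$ edges that $v$ has in $G_1$. Both distances are at most $\lceil w/2\rceil\le\alpha+1$, and every accurate output on $H$ lies in $Y_0\cup Y_1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:sharp}, \ref{thm:approx} and~\ref{thm:zcdp}]
Put $h=\alpha+1$. If $h\le n/4$, Lemmas~\ref{lem:middle} and~\ref{lem:group} show that an $(\eps,\delta)$-private algorithm satisfies
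\begin{equation}\label{eq:lb}
\frac45\le\frac{8\beta}n\,e^{\eps h}+2\delta\,\frac{e^{\eps h}-1}{e^\eps-1}.
\end{equation}
For $\delta=0$, this gives $h\ge\min\{n/4,\ \eps^{-1}\ln(n/(10\beta))\}$, as claimed in Theorem~\ref{thm:sharp}.

For the other two theorems, we first check that $\alpha\ge1/2$. Otherwise some event has probability at least $4/5$ on a one-edge graph and at most $1/5$ on the empty graph. This contradicts $(1,1/5)$-privacy, since $(e+1)/5<4/5$. It also contradicts $\frac12$-zCDP, since Pinsker's inequality gives KL divergence at least $18/25$. So $\alpha\ge h/3$, and it suffices to bound $h$. We may assume that $h\le n/4$ and that $n/\beta$ exceeds a large constant, because otherwise $h=\Omega(n)$.

One of the two terms on the right of~\eqref{eq:lb} is at least $2/5$. Hence
\[
\eps h\ge\min\Big\{\ln\frac n{20\beta},\ \ln\Big(1+\frac\eps{5\delta}\Big)\Big\}\ge\frac15\min\Big\{\ln\frac n\beta,\ \ln\Big(1+\frac\eps\delta\Big)\Big\},
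\]
which proves the bound in Theorem~\ref{thm:approx}.

For zCDP, some $i$ has $\Pr_H[Y_i]\ge2/5$ and $\Pr_{G_i}[Y_i]\le8\beta/n$. The KL divergence between these two output laws is then at least $\frac25\ln\frac n{8\beta}-\ln2$. By Lemma~\ref{lem:group}, it is at most $\rho h^2$. So $h=\Omega(\sqrt{\ln(n/\beta)/\rho})$.
\end{proof}

\subsection{Multigraphs}

Parallel edges can raise two core numbers at once. There are about $n^2$ pairs that can be raised but only about $n$ pairs that can be lowered. This gives $2\alpha\gtrsim3\ln(n)/\eps$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For a matching $M$ on $V$, let $G_M$ have $w$ parallel edges on each pair of $M$. Let $V(M)$ be the set of matched vertices, and let $X$ be the set of high vertices. Choose a uniformly random matching $M$ of size $j=\lfloor n/4\rfloor$ and a uniformly random pair $f$ of unmatched vertices. Define
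\[
Y_0=\{X=V(M)\cup f\},\qquad Y_1=\{V(M)\subseteq X\subsetneq V(M)\cup f\}.
\]
On $G_M$, the events $Y_0$ for the $\binom{n-2j}2\ge n^2/16$ choices of $f$ are disjoint failures. On $G_{M'}$ with $|M'|=j+1$, the events $Y_1$ for the $j+1\ge n/4$ ways of writing $M'=M\cup\{f\}$ are disjoint failures. So the expectation of $\frac{n^2}{16}\Pr_{G_M}[Y_0]+\frac n4\Pr_{G_{M\cup\{f\}}}[Y_1]$ is at most $2\beta$. Fix a pair $(M,f)$ with
\[
\Pr\nolimits_{G_M}[Y_0]\le\frac{32\beta}{n^2},\qquad\Pr\nolimits_{G_{M\cup\{f\}}}[Y_1]\le\frac{8\beta}n.
\]
For an integer $0\le t\le w$, add $t$ parallel edges on $f$ to $G_M$. Every accurate output on this multigraph lies in $Y_0\cup Y_1$. Lemma~\ref{lem:group} therefore gives
\[
\frac45\le\frac{32\beta}{n^2}\,e^{\eps t}+\frac{8\beta}n\,e^{\eps(w-t)}.
\]
Let $t_0=\lfloor\eps^{-1}\ln(n^2/(80\beta))\rfloor\ge0$, and take $t=\min\{w,t_0\}$. The first term is at most $2/5$, so $e^{\eps(w-t)}\ge n/(20\beta)>1$. This forces $t=t_0$. We conclude that
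\[
2\alpha\ge w-1\ge\frac1\eps\ln\frac{n^3}{1600\beta^2}-2.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

The discrete Gaussian satisfies $\E\,e^{tz}\le e^{t^2\tau^2/2}$ for all real $t$~\cite{CKS20}. Hence $\Pr[|z|>x]\le2e^{-x^2/(2\tau^2)}$, and the accuracy claim follows from Lemma~\ref{lem:basic}.

For privacy, let $P$ and $Q$ be the output laws on two inputs that differ by an edge $ab$, taken in either order. Put $X=2+(|z_a|+|z_b|)/\tau$. Then $\E\,e^{tX}\le4e^{2t+t^2}$ for $t\ge0$, so $\E[X^2e^X]$ is at most an absolute constant $C$.

We have $p(x\pm1)\le e^{|x|/\tau^2}p(x)$ and $(1+1/g)^2\le e^{2/\tau}$. Parts (i) and (ii) of Theorem~\ref{thm:edge} then show that $P$ and $Q$ have the same support, and that $\Lambda=P/Q$ satisfies
\[
\Lambda(\sigma)\le\E\big[e^{X/\tau}\,\big|\,\text{the run with law $Q$ outputs }\sigma\big].
\]
By Jensen's inequality, every convex non-decreasing function $\phi$ satisfies
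\begin{equation}\label{eq:jensen}
\E_Q\,\phi(\Lambda)\le\E\,\phi(e^{X/\tau}).
\end{equation}

If $s\ge\tau$, then~\eqref{eq:jensen} gives $\E_Q\Lambda^s\le4e^{2s/\tau+s^2/\tau^2}\le e^{5s^2/\tau^2}$. Thus $D_s(P\|Q)\le10s/\tau^2$.

If $2\le s\le\tau$, let $\phi_s(x)=(x-1)_+^2\,x^{s-2}$, which is convex and non-decreasing for $x\ge0$. Taylor's theorem and $\E_Q\Lambda=1$ give
\[
\E_Q\Lambda^s\le1+\frac{s(s-1)}2\Big(\E_Q\,\phi_s(\Lambda)+\E_Q(1-\Lambda)_+^2\Big).
\]
Since $\phi_s(e^u)\le u^2e^{su}$ for $u\ge0$, inequality~\eqref{eq:jensen} bounds the first expectation by $C/\tau^2$. The second is at most $\E_P\,\phi_2(1/\Lambda)$. This is also at most $C/\tau^2$, by~\eqref{eq:jensen} with $P$ and $Q$ exchanged. Thus $D_s(P\|Q)\le Cs/\tau^2$.

If $1<s<2$, monotonicity of the R\'enyi divergence gives $D_s(P\|Q)\le D_2(P\|Q)\le2Cs/\tau^2$. \qed

\end{document}
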